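# Free Kleene-Iteration Categories by Determinization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Uustalu describe the free Kleene-iteration category with tests as a category of nondeterministic rational trees. We give a short proof of this theorem for arbitrary signatures of general operations and tame actions, with finitely many tests. Each term is turned into a finite system of equations, and two applications of uniformity show that its value depends only on the tree it denotes. The printed statement needs three repairs to its definitions. We show that they are necessary, and we determine exactly which interpretations extend to functors out of the tree model.

**Keywords.** Kleene iteration, uniformity, rational trees, completeness, determinization

## 1 Introduction

Completeness proofs for regular behaviours commonly pass through finite systems of equations. In linear time, one determinizes a system and merges equivalent states, as in Kozen's proof for Kleene algebra [9]. In branching time, determinization is unsound, and one compares systems by bisimulation, as Milner does [12].

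The *Kleene-iteration categories with tests* (KiCTs) of Goncharov and Uustalu [8] accommodate both kinds of behaviour. Their *tame* morphisms distribute over choice and obey a uniformity rule, while general morphisms need do neither. The law $1^*=1$ is not assumed, so iteration need not be a least fixpoint. The main theorem of [8, Section 7] identifies the free KiCT with a category $\mathfrak F$ of rational trees.

The proof in [8] builds the model from two transfer theorems for monads. One of them rests on the equivalence of Kleene, while- and Elgot iteration, and on a theorem about unguarded iteration from [6]. Freeness is then derived using a calculus of derivatives, a bisimulation principle, closure properties of rational trees and a criterion for functoriality. We replace this development with three steps.

- The three iteration laws are checked directly on trees, by separating a morphism into its tame part and the remainder.
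- Every term is brought into the form $iM^*o$, where $M$ performs a single step.
- The tame steps of $M$ are determinized, and states denoting the same tree are merged. Each of these two moves is one instance of uniformity.

The required functor then sends the tree denoted by a term to the value of that term, so it preserves the operations by construction. The only result we import is the standard fact that infinite trees admit substitution and unique solutions of guarded equations.

Read literally, the theorem in [8] is false. We prove it with the following repairs, which Section 6 justifies.

- *Rational* must mean having finitely many subtrees, as in the informal description in [8]. These are exactly the trees called *definable* there. The formal definition through summed derivatives admits too many trees.
- The tests of $\mathfrak F$ must lie below the identity.
- The tame morphisms of $\mathfrak F$ are closed under sum and iteration, and its tests under coproduct. The definition of a KiCT does not demand this. We call an interpretation *admissible* if it has these closure properties on the morphisms it generates.

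We prove that an interpretation in an arbitrary KiCT extends to $\mathfrak F$ **if and only if** it is admissible. The theorem therefore covers every case in which its conclusion can hold.

**Related work.** The model and the statement are due to Goncharov and Uustalu. The strategy of normal form, determinization and quotient, with the last two expressed by intertwining matrices, is Kozen's [9]. Such matrices are the *simulations* of Bloom and Ésik [1]. Their use over finite semirings goes back to Ésik and Kuich [4] and Ésik and Maletti [5], and Milius [11] gives a coalgebraic generalization. Our point is that this method still works in the presence of non-linear operations, provided their arguments are left alone during determinization.

Derivatives come from [3], and the treatment of tests by guarded strings from [10]. The identities for $1^*$ in Lemma 6 are familiar from [2]. From [8] we take the definition of iteration on trees, which follows [6], and the reduction of composition to iteration. The normal form for a star is the classical one, also used in [8]. We prove all of these where we need them.

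**Plan of the paper.** Sections 2 and 3 fix notation and recall KiCTs. Section 4 constructs the tree model, and Section 5 proves freeness. Section 6 discusses the repairs, and Section 7 concludes. Neither Section 6 nor the appendix is used in the proof.

## 2 Notations and Conventions

Composition is written by juxtaposition in diagrammatic order: $pq$ is $p$ followed by $q$. Identities are written $1$. A number $n$ is also the set $\{0,\dots,n-1\}$.

**Coproducts.** Selected binary coproducts are written $\oplus$, with injections $\mathsf{in}_0,\mathsf{in}_1$ and cotuples $[p,q]$. We write $nA$ for the $n$-fold coproduct of $A$, where $n\geq1$. An element $x\in n$ also names the corresponding injection $A\to nA$. A morphism $p$ out of $nA$ is determined by its *rows* $xp$.

**Resumptions.** We use the following result of Uustalu [13]; see also [7, Section 4].

**Fact 1.** *Let $(T,\eta,(-)^\sharp)$ be a monad on sets and $H$ an endofunctor. Suppose that the final coalgebras $\mathsf{out}\colon T_\nu X\cong T(X\oplus HT_\nu X)$ exist.*

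1. *$T_\nu$ is a monad with unit $\mathsf{in}_0\,\eta\,\mathsf{out}^{-1}$. The Kleisli lifting $\tilde q$ of $q\colon X\to T_\nu Y$ satisfies $\tilde q\,\mathsf{out}=\mathsf{out}\,[q\,\mathsf{out},\,(H\tilde q)\,\mathsf{in}_1\,\eta]^\sharp$.*
2. *Let $e\colon X\to T_\nu(Y\oplus X)$ be such that $e\,\mathsf{out}$ factors through $T(\mathsf{in}_0\oplus1)$. Then the equation $y=e[1,y]$ has exactly one solution in the Kleisli category of $T_\nu$.*

## 3 Kleene Iteration, Terms and Interpretations

**Definition 2 (KiCT [8]).** A *Kleene-iteration category with tests* is a category with selected binary coproducts and the following structure.

1. Each hom-set is a join-semilattice with join $+$ and bottom $0$, and $0p=0$ and $(q+r)p=qp+rp$.
2. There is a class of *tame* morphisms, containing identities and injections and closed under composition and cotupling. Each tame $u$ is *linear*: $u0=0$ and $u(p+q)=up+uq$.
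3. Each endomorphism $p$ has an iterate $p^*$, subject to the following laws, where $u$ is tame:
$$
\textbf{(Fix)}\ \ p^*=1+pp^*,\qquad
\textbf{(Sum)}\ \ (p+q)^*=p^*(qp^*)^*,\qquad
\textbf{(Uni)}\ \ up=qu\implies up^*=q^*u.
$$
4. Each object has a set of tame endomorphisms, its *tests*, forming a Boolean algebra with join $+$, meet composition, bottom $0$ and top $1$.

A *KiCT-functor* preserves coproducts, $0$, $+$, $(-)^*$, tame morphisms and tests.

Since injections are linear, $0$ and $+$ are computed row by row.

Fix a ranked set $\Sigma$ of general symbols, a set $\Gamma$ of tame symbols and a finite set $\Theta$ of test symbols. An *interpretation* in a KiCT chooses an object $A$ and

- a morphism $[\![\mathsf f]\!]\colon A\to nA$ for each $n$-ary $\mathsf f\in\Sigma$;
- a tame morphism $[\![\mathsf u]\!]\colon A\to A$ for each $\mathsf u\in\Gamma$;
- a test $[\![\mathsf b]\!]$ on $A$ for each $\mathsf b\in\Theta$.

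Nullary symbols need a convention, since an initial object is not assumed. We interpret such an $\mathsf f$ by a morphism $c\colon A\to A$ with $c0=c$, and we read the empty cotuple as $0$. If there is an initial object, these morphisms correspond bijectively to morphisms from $A$ into it.

**Definition 3 (Terms, admissibility).** *Terms* have types $n\to k$ with $n,k\ge1$. They are built by composition, cotupling, $+$ and $(-)^*$ from injections, $0$, and the symbols $\mathsf f,\mathsf u,\mathsf b,\bar{\mathsf b}$. An interpretation gives a term $e\colon n\to k$ a value $[\![e]\!]\colon nA\to kA$, with $\bar{\mathsf b}$ denoting the complement of $\mathsf b$.

A term is *tame* if it contains no symbol of $\Sigma$. An *atom* $\alpha$ is a product, in a fixed order, of one of $\mathsf b,\bar{\mathsf b}$ for each $\mathsf b\in\Theta$. A *test term* has the form $b_1\oplus\dots\oplus b_n$, where each $b_j$ is a sum of atoms.

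An interpretation is *admissible* if tame terms denote tame morphisms and test terms denote tests.

If the tame morphisms of a KiCT are closed under $+$ and $(-)^*$, and its tests under $\oplus$, then every interpretation in it is admissible.

## 4 A KiCT of Trees

### 4.1 Iteration on Trees

Let $Q=\{0<1<\infty\}$. Its multiplication has zero $0$ and unit $1$, and $\infty\cdot\infty=\infty$. A countable sum is $\infty$ if infinitely many summands are non-zero, and is the join of the summands otherwise. Such sums may be regrouped freely, and multiplication distributes over them.

A *guarded string* is a sequence $\alpha_0\mathsf u_1\alpha_1\cdots\mathsf u_l\alpha_l$ of atoms and tame symbols, and $l\geq0$ is its *length*. The product $w\cdot w'$ merges the last atom of $w$ with the first atom of $w'$ if they agree, and is zero otherwise.

Let $TX$ consist of the countably supported $Q$-linear combinations of expressions $w.x$, with $w$ a guarded string and $x\in X$. This is a monad, with unit $x\mapsto\sum_\alpha\alpha.x$ and multiplication induced by the product of strings. Let $H$ be the polynomial functor of $\Sigma$. Both functors are accessible, so the final coalgebras in Fact 1 exist. This is the monad $T_\nu$ of [8].

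An element $t\in T_\nu X$ is a *tree over $X$*. It is uniquely a countable combination
$$
t=\sum t(w,x)\;w.x\;+\;\sum t(w,\mathsf f(\vec t\,))\;w.\mathsf f(t_1,\dots,t_n),
$$
with coefficients in $Q$, where the $t_j$ are again trees. By Fact 1(1), substituting $q\colon X\to T_\nu Y$ gives
$$
tq=\sum t(w,x)\;w\cdot q(x)\;+\;\sum t(w,\mathsf f(\vec t\,))\;w.\mathsf f(t_1q,\dots,t_nq).\tag{1}
$$

Let $\mathbf T$ be the Kleisli category of $T_\nu$ restricted to the positive integers, with $n\oplus m=n+m$. Sums are taken coefficientwise. A morphism is *tame* if its rows have only summands $w.x$, and *$\Sigma$-guarded* if they have no such summands. The *tests* are the maps $x\mapsto\sum_{\alpha\in B_x}\alpha.x$, where each $B_x$ is a set of atoms.

By (1), the composite $pq$ preserves countable sums in $p$. If $p$ is tame, it also preserves them in $q$. For tame $p$, put $p^*=\sum_{j\geq0}p^j$. Then $p^*=1+p^*p$, and the three iteration laws hold among tame morphisms. Indeed, (Fix) is immediate, and both sides of (Sum) expand to the sum of all words in $p$ and $q$, each taken once. For (Uni), sum the equations $up^j=q^ju$.

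Every morphism splits uniquely as $p=p_0+p_1$, with $p_0$ tame and $p_1$ $\Sigma$-guarded. By (1),
$$
(pq)_0=p_0q_0,\qquad (pq)_1=p_0q_1+p_1q.
$$
If $g$ is $\Sigma$-guarded, then $y=r+gy$ has a unique solution, by Fact 1(2) with $e=r\,\mathsf{in}_0+g\,\mathsf{in}_1$. We may therefore define $p^*$ as the solution of $y=p_0^*(1+p_1y)$. This extends the definition for tame $p$. Composing with any $r$, we obtain
$$
y=p^*r\iff y=p_0^*(r+p_1y).\tag{2}
$$

**Proposition 4.** *$\mathbf T$ is a KiCT.*

*Proof.* Only the iteration laws for general morphisms remain to be checked.

(Fix) We have $1+pp^*=1+p_1p^*+p_0p^*=(1+p_0p_0^*)(1+p_1p^*)=p^*$.

(Uni) If $up=qu$ with $u$ tame, then $up_0=q_0u$ and $up_1=q_1u$. Hence
$$
up^*=up_0^*(1+p_1p^*)=q_0^*(u+q_1up^*),
$$
and (2) gives $up^*=q^*u$.

(Sum) Put $z=(qp^*)^*$, $y=p^*z$ and $d=q_0p_0^*$. The two parts of $qp^*$ are $d$ and $dp_1p^*+q_1p^*$, so $z=d^*(1+dp_1y+q_1y)$. Using $d^*d+1=d^*$, we get
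$$
y=p_0^*(z+p_1y)=p_0^*d^*(1+p_1y+q_1y)=(p_0+q_0)^*\bigl(1+(p_1+q_1)y\bigr).
$$
Thus $y=(p+q)^*$ by (2). ∎

The *standard interpretation* in $\mathbf T$ has $A=1$. Writing $\bullet$ for the element of this object, and $\eta$ for the unit of $T_\nu$, it is given by
$$
\mathsf f\mapsto\sum_\alpha\alpha.\mathsf f(\eta(0),\dots,\eta(n-1)),\qquad
\mathsf u\mapsto\sum_{\alpha,\beta}\alpha\mathsf u\beta.\bullet,\qquad
\mathsf b\mapsto\sum_{\alpha\text{ with factor }\mathsf b}\alpha.\bullet .
$$
It is admissible, because tame morphisms of $\mathbf T$ are closed under $+$ and $(-)^*$, and tests under $\oplus$. We write $|e|$ for the standard value of a term $e$, omitting the bars on symbols, atoms and injections.

### 4.2 Rational Trees

The *derivative* $\partial_{\alpha\mathsf u}t$ is the tree with coefficients $(\partial_{\alpha\mathsf u}t)(w,z)=t(\alpha\mathsf uw,z)$. Sorting the summands of $t$ by their first step gives its *expansion*
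$$
t=\sum_{\alpha,x}t(\alpha,x)\,\alpha\,x
+\sum_{\alpha,\mathsf u}\alpha\,\mathsf u\,\partial_{\alpha\mathsf u}t
+\sum_{\alpha,\mathsf f,\vec t}t(\alpha,\mathsf f(\vec t\,))\,\alpha\,\mathsf f\,[t_1,\dots,t_n].\tag{3}
$$
A tree has only one expression of this shape, since all the data in it can be read off from its coefficients.

**Definition 5 (Rational trees).** The *immediate subtrees* of $t$ are its derivatives and the arguments $t_j$ of the non-zero summands in the last sum of (3). The *subtrees* of $t$ are obtained by taking immediate subtrees zero or more times. A tree is *rational* if it has finitely many subtrees and involves finitely many symbols. A morphism of $\mathbf T$ is *rational* if its rows are.

Let $\mathfrak F$ consist of the rational morphisms of $\mathbf T$, with the inherited tame morphisms and tests. Its closure under the operations will follow from Proposition 10.

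## 5 Freeness and Completeness

Write $e\equiv e'$ if the terms $e$ and $e'$ have the same value under every admissible interpretation. The laws of Definition 2, including (Uni) for tame terms, can be used to reason about $\equiv$. Clearly $e\equiv e'$ implies $|e|=|e'|$. Our main task is the converse.

We allow any finite non-empty set as a type, by fixing an enumeration of it. A function between such sets is regarded as a tame term, namely a cotuple of injections.

### 5.1 Matrices

We read $0,1,\infty\in Q$ as the terms $0,1,1^*$ of type $1\to1$, and call them *scalars*. In $\mathbf T$, precomposing with a scalar multiplies the coefficients by it.

**Lemma 6.** *Up to $\equiv$, scalars add and multiply as in $Q$, and they commute with all tame terms $1\to1$.*

*Proof.* (Fix) gives $\infty\equiv1+\infty$, and (Sum) gives $\infty\equiv(1+1)^*\equiv\infty\,\infty^*$. Hence $\infty^*\equiv1+\infty\,\infty^*\equiv\infty$, and so $\infty\equiv\infty\,\infty$. For tame $u$, we have $u0\equiv0\equiv0u$ by linearity, and $u\infty\equiv\infty u$ by (Uni) applied to $u1\equiv1u$. ∎

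A *matrix* $S\to S'$ is a term whose rows have the form $\sum_{\alpha,\,s\in S'}c_{\alpha s}\,\alpha\,s$, with scalars $c_{\alpha s}$. Matrices are tame, and there are finitely many of each type.

A term $S\to S'$ is *flat* if its rows are finite sums of monomials
$$
c\,\alpha\,\mathsf u\,s\qquad\text{and}\qquad c\,\alpha\,\mathsf f\,[s_1,\dots,s_n]\qquad(c\in Q,\ s,s_j\in S').
$$

Atoms are idempotent, distinct atoms have product $0$, and $\sum_\alpha\alpha\equiv1$. With Lemma 6 and linearity, multiplying out gives the following facts, up to $\equiv$.

- Matrices include $0$, $\mathsf b$, $\bar{\mathsf b}$ and all functions. They are closed under sum, composition and cotupling.
- Flat terms include $0$, $\mathsf u$ and $\mathsf f$. They are closed under cotupling, precomposition with matrices and postcomposition with functions.

**Lemma 7.** *If $E\colon S\to S$ is a matrix, then so is $E^*$, up to $\equiv$.*

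*Proof.* The term $1^*\colon S\to S$ is a matrix, since (Uni) gives $s1^*\equiv\infty s$.

By finiteness, $E^{2n}\equiv E^n$ for some $n\geq1$. Put $B=1+E+\dots+E^{n-1}$ and $G=E^nB$. Then $GE\equiv1G$, so $GE^*\equiv1^*G$ by (Uni).

Unfolding (Fix) $j$ times gives $E^*\equiv1+\dots+E^{j-1}+E^jE^*$. Thus $E^*$ absorbs every $E^jE^*$, and $BE^*\equiv E^*$. Therefore
$$
E^*\equiv B+E^nE^*\equiv B+GE^*\equiv B+1^*G.\qquad∎
$$

### 5.2 Normal Forms

**Lemma 8.** *Every term $e$ satisfies $e\equiv iM^*o$ for some matrices $i,o$ and some flat $M$.*

*Proof.* Call such terms *representable*. They are closed under composition with matrices on either side.

*(Generators)* A matrix $E$ is represented by $E\,0^*\,1$. For a flat term $M$, put $N=[M\,\mathsf{in}_1,0]$ and $y=N^*[0,1]$. By (Fix), $y\equiv[0,1]+Ny$. Hence $\mathsf{in}_1y\equiv1$ and $\mathsf{in}_0y\equiv M$, which represents $M$.

*(Cotupling and sum)* By (Uni) for the injections, $(M\oplus M')^*\equiv M^*\oplus M'^*$. So representable terms are closed under $\oplus$. Now use $[p,q]\equiv(p\oplus q)[1,1]$ and $p+q\equiv(\mathsf{in}_0+\mathsf{in}_1)[p,q]$.

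*(Iteration)* Let $p=iM^*o$ and $E=oi$. Apply (Sum) in both orders, followed by (Uni) for $o$ and for $E^*$ respectively:
$$
i(M+E)^*o\equiv iM^*(oiM^*)^*o\equiv pp^*,\qquad
(E+M)^*\equiv E^*(ME^*)^*\equiv(E^*M)^*E^*.
$$
Thus $pp^*\equiv i(E^*M)^*(E^*o)$, which is representable by Lemma 7. Hence so is $p^*\equiv1+pp^*$.

*(Composition)* Let $p\colon n\to k$ and $q\colon k\to l$ be representable. On the threefold coproduct $n\oplus k\oplus l$, put $r=[p\,\mathsf{in}_1,\,q\,\mathsf{in}_2,\,0]$. The term $y=r^*[0,0,1]$ is representable by the previous cases. From $y\equiv[0,0,1]+ry$ we obtain, in turn, $\mathsf{in}_2y\equiv1$, $\mathsf{in}_1y\equiv q$ and $\mathsf{in}_0y\equiv pq$. ∎

### 5.3 Determinization

The next lemma is the core of the proof.

**Lemma 9.** *Let $M\colon S\to S$ be flat and $o\colon S\to k$ a matrix. Let $P$ be the finite set of matrices $1\to S$, and put $\tau(v)=|vM^*o|$ for $v\in P$.*

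1. *Every $\tau(v)$ is rational.*
2. *If $\tau(v)=\tau(v')$, then $vM^*o\equiv v'M^*o$.*

*Proof.* We regard $s\in S$ as the element $\sum_\alpha\alpha s$ of $P$. Injections into $P$, and into the set $V$ below, are written in angle brackets. Let $\mathsf u$ range over the finitely many tame symbols occurring in $M$.

*Determinizing.* For $v\in P$, the term $vM$ is flat. Each $\alpha\mathsf u$ is linear and commutes with scalars, so it can be factored out of the monomials containing it. This gives
$$
vM\equiv\sum_{\alpha,\mathsf u}\alpha\,\mathsf u\,v_{\alpha\mathsf u}
+\sum_{\alpha,\mathsf f,\vec s}c^v_{\alpha\mathsf f\vec s}\,\alpha\,\mathsf f\,[s_1,\dots,s_n],\tag{4}
$$
with finite sums, $v_{\alpha\mathsf u}\in P$ and scalars $c^v_{\alpha\mathsf f\vec s}$. Define a matrix $U\colon P\to S$ and a flat term $D\colon P\to P$ by their rows:
$$
\langle v\rangle U=v,\qquad
\langle v\rangle D=\sum_{\alpha,\mathsf u}\alpha\,\mathsf u\,\langle v_{\alpha\mathsf u}\rangle
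+\sum_{\alpha,\mathsf f,\vec s}c^v_{\alpha\mathsf f\vec s}\,\alpha\,\mathsf f\,[\langle s_1\rangle,\dots,\langle s_n\rangle].
$$
Then (4) says that
$$
UM\equiv DU.\tag{5}
$$

*Merging.* By (Fix), $vM^*o\equiv vo+vMM^*o$. Substituting (4) and taking standard values gives
$$
\tau(v)=|vo|+\sum_{\alpha,\mathsf u}\alpha\,\mathsf u\,\tau(v_{\alpha\mathsf u})
+\sum_{\alpha,\mathsf f,\vec s}c^v_{\alpha\mathsf f\vec s}\,\alpha\,\mathsf f\,[\tau(s_1),\dots,\tau(s_n)].
$$
Once like summands in the last sum are collected, this is the expansion (3) of $\tau(v)$. The derivatives for tame symbols outside $M$ are $0=\tau(0)$. So the finite set $V=\tau[P]$ is closed under immediate subtrees and involves only the symbols of $M$. This proves the first claim.

Let $h\colon P\to V$ be the function $\tau$, regarded as a tame term. For $t=\tau(v)$, uniqueness of the expansion yields
$$
\begin{aligned}
\langle v\rangle Dh&\equiv\sum_{\alpha,\mathsf u}\alpha\,\mathsf u\,\langle\partial_{\alpha\mathsf u}t\rangle
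+\sum_{\alpha,\mathsf f,\vec t}t(\alpha,\mathsf f(\vec t\,))\,\alpha\,\mathsf f\,[\langle t_1\rangle,\dots,\langle t_n\rangle],\\
\langle v\rangle Uo&\equiv\sum_{\alpha,x}t(\alpha,x)\,\alpha\,x.
\end{aligned}
$$
Here like summands have been collected using Lemma 6. The right-hand sides depend only on $t$. Take them as the rows at $t$ of terms $N\colon V\to V$ and $o'\colon V\to k$. Then
$$
hN\equiv Dh,\qquad ho'\equiv Uo.\tag{6}
$$

Applying (Uni) to (5) and to (6), we obtain
$$
UM^*o\;\equiv\;D^*Uo\;\equiv\;D^*ho'\;\equiv\;hN^*o'.
$$
The row at $v$ reads $vM^*o\equiv\langle\tau(v)\rangle N^*o'$, which proves the second claim. ∎

### 5.4 The Free Model

**Proposition 10.** *A morphism $t\colon n\to k$ of $\mathbf T$ is rational iff $t=|e|$ for some term $e$. If $t$ is rational and tame, then $e$ can be chosen tame.*

*Proof.* Values of terms are rational by Lemmas 8 and 9(1).

Conversely, let $t$ be rational. List its rows, followed by all their other subtrees, and let $z\colon m\to k$ be the cotuple of this list. The expansions (3) provide a matrix $o$ and a flat term $M$ with $z=|o|+pz$, where $p=|M|$. If $t$ is tame, then so is $M$.

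Put $r=|o|+p_1z$. Then $z=r+p_0z$, and hence
$$
z=\sum_{j<l}p_0^jr+p_0^lz\qquad\text{for every }l.
$$
All guarded strings in $p_0^j$ have length $j$. So $z$ and $p_0^*r$ have the same coefficients at strings of length less than $l$. As $l$ is arbitrary, $z=p_0^*(|o|+p_1z)$, and (2) gives $z=|M^*o|$. Thus $t=|iM^*o|$, where $i\colon n\to m$ is the inclusion. ∎

The maps $|iM^*o|$ with $i$ an inclusion are precisely the *definable* maps of [8]. So the proof also shows that rational and definable maps coincide.

An *extension* of an interpretation in $\mathbf C$ is a KiCT-functor $\mathfrak F\to\mathbf C$ that sends $n$ to $nA$, injections to injections, and the standard value of each symbol to its given value. For strict coproducts, as considered in [8], the first two conditions just say that $1$ is sent to $A$ and coproducts are strictly preserved.

**Theorem 11.** *$\mathfrak F$ is a KiCT with strict coproducts. An interpretation of $(\Sigma,\Gamma,\Theta)$ in a KiCT has an extension iff it is admissible, and the extension is then unique.*

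*In particular, $\mathfrak F$ is free over $(\Sigma,\Gamma,\Theta)$ among the KiCTs whose tame morphisms are closed under $+$ and $(-)^*$ and whose tests are closed under $\oplus$.*

*Proof.* By Proposition 10, $\mathfrak F$ consists of the standard values of terms. It is therefore closed under all operations, and it inherits the laws and closure properties of $\mathbf T$.

Suppose $|e|=|e'|$. By Lemma 8, write $[e,e']\equiv iM^*o$. Corresponding rows of $e$ and $e'$ are then equivalent to $vM^*o$ and $v'M^*o$, where $v,v'$ are rows of $i$ with $\tau(v)=\tau(v')$. Lemma 9(2) gives $e\equiv e'$.

For an admissible interpretation, it follows that
$$
Fn=nA,\qquad F|e|=[\![e]\!]
$$
is well defined. This map preserves identities, injections, $0$, composition, cotupling, $+$ and $(-)^*$, because these are all given by terms. It preserves tame morphisms by Proposition 10. It preserves tests because those of $\mathfrak F$ are the values of test terms.

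Conversely, any extension sends $|e|$ to $[\![e]\!]$, by induction on $e$. For $\bar{\mathsf b}$, this uses the uniqueness of Boolean complements. So extensions are unique. An extension also forces admissibility, since tame terms and test terms denote tame morphisms and tests in $\mathfrak F$. ∎

## 6 Why the Repairs Are Needed

The repair to the tests is immediate. In [8], every tame map of $\mathfrak F$ without symbols from $\Gamma$ is declared a test. This includes $1^*$, which is not below $1$, and so cannot belong to a Boolean algebra with top $1$. The other two repairs are explained by examples.

**Example 12 (Summed derivatives).** The formal definition of rationality in [8] uses derivatives for the symbols of $\Sigma$ as well, obtained by adding up their arguments. Take $\Gamma=\Theta=\emptyset$ and one unary symbol $\mathsf f$. The tree
$$
t=x+\mathsf f(x)+\mathsf f(\mathsf f(x))+\cdots
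$$
is its own summed derivative, so it is rational in that sense. But it has infinitely many subtrees, so by Proposition 10 it is not the value of a term.

A free KiCT contains only values of terms: by its universal property, its identity functor factors through the sub-KiCT they form. Hence $t$ must be excluded.

Summed derivatives also fail to distinguish $\mathsf f(x)+\mathsf f(y)$ from $\mathsf f(x+y)$. This is why Lemma 9 determinizes only the tame steps.

**Example 13 (An inadmissible interpretation).** For the empty signature, $\mathfrak F$ is the category of matrices over $Q$. It remains a KiCT if only the matrices with entries in $\{0,1\}$ are declared tame. The interpretation with $A=1$ in this KiCT has no extension, since $1^*$ is tame in the source and not in the target.

One might try to avoid admissibility by declaring fewer morphisms of $\mathfrak F$ tame. The next example rules this out.

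**Example 14 (Non-linear $1^*$).** There is a KiCT with an object $A$ on which
$$
1^*(\mathsf{in}_0+\mathsf{in}_1)\neq1^*\mathsf{in}_0+1^*\mathsf{in}_1 .
$$
It is constructed in the appendix. The two sides are equal in $\mathfrak F$. So no functor out of $\mathfrak F$ sending $1$ to $A$ preserves coproducts, sums and iteration, whichever morphisms are called tame.

## 7 Conclusions and Further Work

Freeness of the rational tree model follows from a normal form and two simulations. The first simulation uses linearity to determinize the tame steps. The second identifies states with the same behaviour and needs no linearity of the symbols. Finiteness of $Q$ and of the set of atoms keeps the determinized system finite, and also removes iteration from matrices.

Coproducts are used throughout, because they let us apply uniformity to whole systems of equations. The argument therefore does not address the question, raised in [8], of an axiomatization without coproducts.

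## References

1. S. L. Bloom and Z. Ésik. *Iteration Theories: The Equational Logic of Iterative Processes*. Springer, 1993.
2. S. L. Bloom and Z. Ésik. Axiomatizing rational power series over natural numbers. *Information and Computation* 207:793–811, 2009.
3. J. A. Brzozowski. Derivatives of regular expressions. *Journal of the ACM* 11(4):481–494, 1964.
4. Z. Ésik and W. Kuich. A generalization of Kozen's axiomatization of the equational theory of the regular sets. In *Words, Semigroups, and Transductions*. World Scientific, 2001.
5. Z. Ésik and A. Maletti. Simulation vs. equivalence. arXiv:1004.2426, 2010.
6. S. Goncharov, L. Schröder, C. Rauch and J. Jakob. Unguarded recursion on coinductive resumptions. *Logical Methods in Computer Science* 14(3), 2018.
7. S. Goncharov, L. Schröder, C. Rauch and M. Piróg. Guarded and unguarded iteration for generalized processes. *Logical Methods in Computer Science* 15(3), 2019.
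8. S. Goncharov and T. Uustalu. A unifying categorical view of nondeterministic iteration and tests. In *CONCUR 2024*, LIPIcs 311, article 25. Full version: arXiv:2407.08688.
9. D. Kozen. A completeness theorem for Kleene algebras and the algebra of regular events. *Information and Computation* 110(2):366–390, 1994.
10. D. Kozen and F. Smith. Kleene algebra with tests: completeness and decidability. In *CSL 1996*, pages 244–259. Springer.
11. S. Milius. Proper functors and fixed points for finite behaviour. arXiv:1705.09198, 2017.
12. R. Milner. A complete inference system for a class of regular behaviours. *Journal of Computer and System Sciences* 28(3):439–466, 1984.
13. T. Uustalu. Generalizing substitution. *RAIRO Theoretical Informatics and Applications* 37(4):315–336, 2003.

## Appendix: Details for Example 14

The model records which pairs of exits can be reached from a common cycle. For a relation $a\colon X\to Y$, write $\hat a=a\times a\colon X^2\to Y^2$. For an endorelation, $a^*$ is the reflexive transitive closure, and $a^+=aa^*$.

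The objects are the positive integers. A morphism $X\to Y$ is a pair $(a,g)$ of relations $a\colon X\to Y$ and $g\colon X\to Y^2$. Sums are componentwise unions, the identity is $(1,0)$, and
$$
(a,g)(b,h)=(ab,\;ah+g\hat b).
$$
The tame morphisms are the pairs $(u,0)$ with $u$ a partial function. Coproducts are disjoint unions, and the only tests are $0$ and $1$. The axioms not involving iteration follow directly from these formulas.

Let $\omega(a)$ relate $x$ to $(y,z)$ if there is a *witness* $w$ with
$$
x\,a^*\,w,\qquad w\,a^+\,w,\qquad w\,a^*\,y,\qquad w\,a^*\,z.
$$
Define $(a,g)^*=(a^*,\kappa)$, where $\kappa=a^*g\,\widehat{a^*}+\omega(a)$.

**(Fix).** Since $a\,\omega(a)=\omega(a)$, we have $a\kappa+g\,\widehat{a^*}=\kappa$, as required.

**(Sum).** Put $d=(ba^*)^*$ and $s=a^*d=(a+b)^*$. The first component of $(a,g)^*\bigl((b,h)(a,g)^*\bigr)^*$ is $s$. Using $a^*\kappa=\kappa$ and $(sb+1)a^*=s$, its second component is
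$$
s(b\kappa+h\,\widehat{a^*})\hat d+a^*\omega(ba^*)+\kappa\hat d
=s(g+h)\hat s+s\,\omega(a)\hat d+a^*\omega(ba^*).
$$
So we need $\omega(a+b)=s\,\omega(a)\hat d+a^*\omega(ba^*)$. The inclusion $\supseteq$ is clear. For the converse, take a witness $w$ and a cycle through it.

If the cycle uses only $a$-steps, we are in the first summand, because $s=a^*d$. Otherwise, move $w$ along the cycle to the source of a $b$-step. Then $w\,(ba^*)^+\,w$. We are now in the second summand, because $s=a^*d$ and $(ba^*)^+s\subseteq d$.

**(Uni).** Suppose $ua=bu$ and $ug=h\hat u$, with $u$ a partial function. Then $ua^*=b^*u$ and $ua^+=b^+u$, and it suffices to show $u\,\omega(a)=\omega(b)\hat u$.

A witness for the right-hand side reaches the domain of $u$, so it lies in that domain. Its image under $u$ is a witness for the left-hand side.

Conversely, a witness for the left-hand side gives an infinite $a$-path from $u(x)$, all of whose vertices reach $y$ and $z$. Using $ua=bu$, lift it to an infinite $b$-path from $x$. Some vertex of the lifted path repeats. By $ua^*=b^*u$, this vertex reaches preimages of $y$ and $z$, so it is a witness for the right-hand side.

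Finally, take $A=1$. The second component of $1^*(\mathsf{in}_0+\mathsf{in}_1)$ contains all four pairs of exits. That of $1^*\mathsf{in}_0+1^*\mathsf{in}_1$ contains only the two diagonal pairs. ∎
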